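# The semiclassical spectrum of the periodic focusing Zakharov–Shabat operator: Weyl law, convergence to the cross, and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biondini, Oregero and Tovbis proved that, for a Lipschitz periodic potential $q$, the spectrum of the focusing Zakharov–Shabat operator lies within $O(\epsilon^{1/2})$ of the cross $\mathbb R\cup i[-\|q\|_\infty,\|q\|_\infty]$. We prove a Weyl law for every bounded measurable complex potential. We show that the spectrum converges to the whole cross for a class containing all continuous and all bounded-variation potentials, and that this fails in $L^\infty$. We find the optimal confinement rates for Hölder and piecewise Lipschitz potentials; they differ in the real and complex cases. This answers two questions of the same authors, on potentials with jumps and on Dirichlet eigenvalues of complex potentials.

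## 1. Introduction

Let $q\in L^\infty(\mathbb R;\mathbb C)$ be $L$-periodic and independent of $\epsilon>0$, with $M=\|q\|_\infty>0$. Consider

$$\epsilon v_1'=-izv_1+qv_2,\qquad \epsilon v_2'=-\bar qv_1+izv_2. \tag{1}$$

Throughout, $z=a+ib$ with $a,b$ real. Let $\Phi_\epsilon(z)$ be the transfer matrix from $0$ to $L$, and let $\Delta_\epsilon=\frac12\operatorname{tr}\Phi_\epsilon$.

- The *Floquet eigenvalues* for a given $c\in[-1,1]$ are the zeros of $\Delta_\epsilon-c$.
- The *spectrum* is $\Sigma_\epsilon=\Delta_\epsilon^{-1}([-1,1])$. It is the set of $z$ for which (1) has a nonzero bounded solution.
- The *Dirichlet spectrum* $\Sigma^D_\epsilon$ corresponds to the condition $v_1+v_2=0$ at $x=0,L$. It is the zero set of $D_\epsilon(z)=v_1(L)+v_2(L)$, where $v(0)=(1,-1)$.

Put $X=\mathbb R\cup i[-M,M]$ and

$$d(\epsilon)=\sup_{z\in\Sigma_\epsilon}\operatorname{dist}(z,X),\qquad h(\epsilon)=\sup_{z\in\Sigma_\epsilon}|ab|.$$

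Define $d^D$ and $h^D$ in the same way from $\Sigma^D_\epsilon$.

### Previous results

Biondini, Oregero and Tovbis [1, Theorem 4.2, Corollary 4.5] proved that, for Lipschitz $q$,

$$|b|\le M,\qquad |ab|\le\tfrac\epsilon2\|q'\|_\infty\qquad(z\in\Sigma_\epsilon). \tag{2}$$

Hence $d(\epsilon)=O(\epsilon^{1/2})$. For strictly positive Lipschitz $q$ they obtained $O(\epsilon)$. Oregero [2] extended (2) to more general Dirac operators, again with Lipschitz coefficients. These results do not say which points of $X$ are approached.

For real analytic periodic potentials, Fujiié and Wittsten [3] proved concentration on $X$, and Bohr–Sommerfeld rules away from degenerate turning points. On the line, such rules are known for analytic potentials and for sufficiently smooth positive potentials with finitely many humps; see [4] and the survey [5]. The density of periodic bands in [6, 7] comes from formal WKB analysis of real single-lobe potentials.

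Three matters are left open in [1].

1. Does the second bound in (2) hold on $\Sigma_\epsilon^D$ for complex $q$? It is proved there for real, odd or PT-symmetric $q$ (Section 5).
2. What is the order of $h(\epsilon)$ when $q$ has jumps? For the periodic sign function, a numerical fit gave $\epsilon^{0.784}$ (Section 7.2).
3. The count of order $1/\epsilon$ for the number of bands has no rigorous proof (Section 4).

### New results

**Theorem A (Weyl law).** *Let $q\in L^\infty$. Let $f_\epsilon$ be either $D_\epsilon$ or $\Delta_\epsilon-c_\epsilon$, with arbitrary $c_\epsilon\in[-1,1]$. Counting zeros with multiplicity, for every $G\in C_c(\mathbb C)$ we have*

$$\lim_{\epsilon\to0}\ \epsilon\sum_{f_\epsilon(z)=0}G(z)=\frac1{2\pi}\int_0^L\!\!\int_{\mathbb R}\sum_\pm G\Big(\pm\sqrt{\xi^2-|q(x)|^2}\Big)\,d\xi\,dx. \tag{3}$$

*In particular, $\sup_{z\in X}\operatorname{dist}(z,\Sigma_\epsilon)\to0$.*

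Thus, for $R,\eta>0$, the number of these eigenvalues with $|a|<R$ and $b>\eta$ is

$$\frac1{\pi\epsilon}\int_0^L\sqrt{(|q(x)|^2-\eta^2)_+}\,dx+o(1/\epsilon).$$

This gives the count in item 3, with its constant, when bands are counted by the zeros of $\Delta_\epsilon$.

A function $p$ has *vanishing mean oscillation* on an interval $J$ if $|I|^{-1}\int_I|p-p_I|\to0$ as $|I|\to0$, uniformly over intervals $I\subset J$. Here $p_I$ is the mean of $p$ on $I$. Let $\mathcal P$ be the $L^\infty$-closure of the bounded periodic functions that have this property on each interval of some finite partition of a period (compare [8]). The class $\mathcal P$ contains every periodic function with finite one-sided limits at all points. In particular, it contains all piecewise continuous and all bounded-variation potentials.

**Theorem B (the limit set).**

(i) *If $q\in\mathcal P$, then $\Sigma_\epsilon\to X$ in the Hausdorff distance, and $d^D(\epsilon)\to0$.*

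(ii) *There is a potential with $M=1$, smooth except at one point per period, such that every point of the strip $|b|\le1$ is a limit of points $z_n\in\Sigma_{\epsilon_n}$ with $\epsilon_n\to0$. There is also a real bounded potential with $d(\epsilon)\not\to0$.*

Call a rate *optimal* in a class if one fixed potential in that class satisfies a matching lower bound along a sequence $\epsilon_n\to0$.

**Theorem C (continuous potentials).** *Let $q$ be continuous, with modulus of continuity $\omega$. Put $M_0=0$ if $q$ is real and $M_0=M$ otherwise. For $z\in\Sigma_\epsilon$ with $a\ne0$,*

$$|ab|\le2(|a|+M_0)\,\omega\Big(\frac{\epsilon}{2(|a|+M_0)}\Big). \tag{4}$$

*If $q\in C^\alpha$ with $0<\alpha<1$, then $d(\epsilon)=O(\epsilon^{\alpha/2})$. If $q$ is also real, then $d(\epsilon)=O(\epsilon^{\alpha/(1+\alpha)})$. Both rates are optimal.*

**Theorem D (jumps and Dirichlet eigenvalues).** *Let $q$ be piecewise Lipschitz, with finitely many pieces per period.*

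(i) *There is $C=C(q)$ such that, for $\epsilon\le\frac12$, every $z\in\Sigma_\epsilon\cup\Sigma_\epsilon^D$ satisfies*

$$|ab|\le C\epsilon\log(1/\epsilon)\qquad\text{or}\qquad a^2|b|\le C\epsilon. \tag{5}$$

*Hence $d,d^D=O(\epsilon^{1/3})$ and $h,h^D=O(\epsilon^{1/2})$. All four rates are optimal. The two Dirichlet rates are optimal already among Lipschitz potentials.*

(ii) *If $q$ is real or piecewise constant, the first alternative in (5) always holds. For the $2$-periodic extension of $\operatorname{sgn}x$ from $[-1,1)$,*

$$h(\epsilon)\sim d(\epsilon)^2\sim\tfrac12\epsilon\log(1/\epsilon).$$

So the answer to question 1 is no, even with a larger constant. In the example of question 2 the true order is $\epsilon\log(1/\epsilon)$. The optimal orders of $d(\epsilon)$ are as follows.

| Class | Real $q$ | Complex $q$ |
|---|---|---|
| $C^\alpha$, $0<\alpha<1$ | $\epsilon^{\alpha/(1+\alpha)}$ | $\epsilon^{\alpha/2}$ |
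| Piecewise Lipschitz | $(\epsilon\log(1/\epsilon))^{1/2}$ | $\epsilon^{1/3}$ |
| $L^\infty$ | no decay | no decay |

No rate is claimed for the convergence in Theorem A.

**Methods.** Quadratic identities for (1) are used in [1, 2] and by Klaus and Shaw [9]. The case $p=q$ of (7) below is a pointwise form of the argument in [1]. The weighted identity (13) is what allows us to cross jumps. Counting eigenvalues through subharmonic functions is a standard method; see [10]. Our examples combine resonant perturbations of von Neumann–Wigner type with an inductive placement of bumps, similar in spirit to Bögli's construction [11].

## 2. Preliminaries

### Quadratic identities

For complex numbers write $\langle u,w\rangle=\operatorname{Re}(\bar uw)$. For a solution of (1), put

$$S=|v_1|^2+|v_2|^2,\quad T=|v_1|^2-|v_2|^2,\quad W=2v_1\bar v_2,\quad Z=-iW.$$

Then $T^2+|W|^2=S^2$, and differentiation gives

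$$\epsilon S'=2bT,\qquad \epsilon T'=2bS+2\langle q,W\rangle,\qquad \epsilon W'=2aZ-2qT. \tag{6}$$

Thus $\epsilon Z'=-2aW+2iqT$. For any Lipschitz function $p$ it follows that

$$\epsilon\big(aT+\langle p,Z\rangle\big)'=2abS+\epsilon\langle p',Z\rangle+2a\langle q-p,W\rangle+2\langle p-q,iq\rangle T. \tag{7}$$

For $z\in\Sigma_\epsilon$ we always take a nonzero solution with $v(x+L)=\sigma v(x)$ and $|\sigma|=1$. Then $S,T,W,Z$ are periodic. The first identity in (6) shows that $\mathbb R\subset\Sigma_\epsilon$. Integrating the second shows that $|b|\le M$ on $\Sigma_\epsilon$. Therefore

$$\operatorname{dist}(z,X)=\min(|a|,|b|)\qquad(z\in\Sigma_\epsilon).$$

### Symmetry and reflection

The map $v\mapsto(\bar v_2,-\bar v_1)$ replaces $(q,z)$ by $(q,\bar z)$. The map $v\mapsto\bar v$ replaces $(q,z)$ by $(\bar q,-\bar z)$. In proving upper bounds on $\Sigma_\epsilon$ we may therefore assume $a,b>0$.

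Given $q$ on $[0,L]$, let $q^\sharp$ be its $2L$-periodic extension satisfying $q^\sharp(-x)=\overline{q(x)}$ for $0<x<L$. Extend a Dirichlet eigenfunction by $v(-x)=-(v_2(x),v_1(x))$. The extension solves (1) for $q^\sharp$, is continuous at $0$, and satisfies $v(-L)=v(L)$. Hence

$$\Sigma_\epsilon^D(q)\subset\Sigma_\epsilon(q^\sharp). \tag{8}$$

The map $q\mapsto q^\sharp$ preserves $M$ and the class $\mathcal P$. It also preserves the properties of being real, piecewise Lipschitz or piecewise constant. So all the Dirichlet upper bounds in Theorems B and D follow from those for $\Sigma_\epsilon$.

### Constant potentials

Let $A\in\mathbb C$, $b>0$ and $z\notin i[0,|A|]$. Define

$$\lambda=-iz,\quad k=\sqrt{\lambda^2-|A|^2}\ \ (\operatorname{Re}k>0),\quad \mu=\frac1{\lambda+k},\quad P=\begin{pmatrix}1&\mu A\\ \mu\bar A&1\end{pmatrix}.$$

Since $\operatorname{Re}k\operatorname{Im}k=\operatorname{Re}\lambda\operatorname{Im}\lambda=-ab$, we have $\langle\lambda,k\rangle>0$. Thus $|\lambda+k|>|\lambda-k|$. As $(\lambda+k)(\lambda-k)=|A|^2$, this gives $|\mu A|<1$, so $P$ is invertible.

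If $q=A(1+ir)$ with $r$ real-valued, then $w=Pv$ satisfies

$$\epsilon w_1'=kw_1+iAr\,w_2,\qquad \epsilon w_2'=i\bar Ar\,w_1-kw_2. \tag{9}$$

For $r=0$ this follows from $\mu|A|^2=\lambda-k$. The additional term in the coefficient matrix of (1) is $ir\left(\begin{smallmatrix}0&A\\ \bar A&0\end{smallmatrix}\right)$, which commutes with $P$.

### Weak continuity

We use the following fact repeatedly.

**(W)** Suppose uniformly bounded matrix functions $B_n$ converge weak-$*$ to $B$ on a compact interval. Then solutions of $u'=B_nu$ with convergent initial data converge uniformly to the corresponding solution of $u'=Bu$.

Indeed, Gronwall's inequality and the Arzelà–Ascoli theorem give compactness, and every limit satisfies the limiting integral equation. Applying (W) along convergent sequences of spectral parameters gives locally uniform convergence in that parameter.

## 3. Proof of Theorem A

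Set

$$U_\epsilon=\epsilon\log|f_\epsilon|,\qquad U(z)=\int_0^L\Big|\operatorname{Im}\sqrt{z^2+|q(x)|^2}\Big|\,dx.$$

The function $U$ is continuous. It is harmonic on the two connected sets $\Omega_\pm=\{\pm b>0\}\setminus X$. On $\Omega_+$ its integrand is $\operatorname{Re}k$, evaluated at $A=q(x)$.

Since $\det\Phi_\epsilon=1$, we have $\|\Phi_\epsilon\|\ge1$. By (6),

$$|f_\epsilon|\le2\|\Phi_\epsilon\|\le2e^{L|b|/\epsilon}.$$

So the subharmonic functions $U_\epsilon$ are locally uniformly bounded above.

Given $\eta>0$, choose a step function $p$ on $[0,L]$ with $|p|\le M$ and $\|q-p\|_{L^1}\le\eta$. Let $n$ be its number of steps. In Steps 1 and 2, the quantities $k,\mu,P$ are evaluated at $A=p(x)$.

**Step 1: an upper bound.** Fix $z\in\Omega_+$. For $|A|\le M$, the matrices $P^{\pm1}$ are bounded and $k$ is Lipschitz in $A$. On each step, $w=Pv$ satisfies

$$\epsilon|w|'\le(\operatorname{Re}k+C|q-p|)\,|w|.$$

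Hence $\|\Phi_\epsilon(z)\|\le C^n\exp((U(z)+C\eta)/\epsilon)$, where $C$ depends only on $z$ and $M$. Letting $\epsilon\to0$ and then $\eta\to0$ gives

$$\limsup_{\epsilon\to0}U_\epsilon(z)\le U(z). \tag{10}$$

**Step 2: equality at $z_0=2iM$.** At this point $\rho=v_2/v_1$ satisfies

$$\epsilon\rho'=-\bar q-4M\rho-q\rho^2.$$

While $|\rho|\le1$ we have $\epsilon|\rho|'\le2M-4M|\rho|$. Thus a solution starting in the closed unit disc stays there, and $|\rho(L)|\le3/4$ for small $\epsilon$.

The step function $\rho_p=-\mu\bar p$ satisfies

$$|\rho_p|<1,\qquad \bar p+4M\rho_p+p\rho_p^2=0,\qquad 2M+p\rho_p=k.$$

On each step, $e=\rho-\rho_p$ therefore obeys

$$\epsilon e'=-\big(4M+q(\rho+\rho_p)\big)e-(\bar q-\bar p)-(q-p)\rho_p^2.$$

So $\epsilon|e|'\le-2M|e|+2|q-p|$. Integrating over the steps and using $|e|\le2$, we get $M\int_0^L|e|\le n\epsilon+\eta$. Consequently

$$\epsilon\log\Big|\frac{v_1(L)}{v_1(0)}\Big|=\int_0^L\operatorname{Re}(2M+q\rho)\,dx=U(z_0)+O(\eta+n\epsilon).$$

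The left side thus tends to $U(z_0)>0$, uniformly for $|\rho(0)|\le1$.

For $D_\epsilon$, take $\rho(0)=-1$ and use $D_\epsilon=v_1(L)(1+\rho(L))$. For $\Delta_\epsilon$, take a fixed point of the continuous self-map $\rho(0)\mapsto\rho(L)$ of the closed disc. Then $\sigma=v_1(L)/v_1(0)$ is an exponentially large eigenvalue of $\Phi_\epsilon$, and $2\Delta_\epsilon=\sigma+\sigma^{-1}$. In both cases,

$$U_\epsilon(z_0)\to U(z_0). \tag{11}$$

Interchanging $v_1$ and $v_2$ replaces $(q,z)$ by $(-\bar q,-z)$ and preserves $|f_\epsilon|$. Hence (10) also holds on $\Omega_-$, and (11) also holds at $-z_0$.

**Step 3: convergence of $U_\epsilon$.** We use [12, Theorem 4.1.9]. It states that a sequence of subharmonic functions on a domain, locally uniformly bounded above, either tends locally uniformly to $-\infty$ or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $U_*$. Along that subsequence, the pointwise upper limit is at most $U_*$ everywhere and equals $U_*$ almost everywhere.

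Apply this along any sequence $\epsilon\to0$. The first alternative is excluded by (11). By (10), $U_*\le U$ almost everywhere, and hence everywhere by the sub-mean inequality. By (11), $U_*(\pm z_0)\ge U(\pm z_0)$. The maximum principle for $U_*-U$ now gives $U_*=U$ on $\Omega_\pm$. Thus $U_\epsilon\to U$ in $L^1_{\rm loc}(\mathbb C)$.

**Step 4: the limit measure.** Taking Laplacians gives

$$\epsilon\sum_{f_\epsilon(z)=0}\delta_z\longrightarrow\frac1{2\pi}\nabla^2U$$

in distributions. The measures are positive, so the convergence also holds against $C_c(\mathbb C)$.

For $s\ge0$, the function $|\operatorname{Im}\sqrt{z^2+s^2}|$ is continuous and subharmonic, so its Laplacian has no atoms. Away from $0$ and $\pm is$, the function $\xi=\sqrt{z^2+s^2}$ is a local conformal coordinate. In this coordinate, $\frac1{2\pi}\nabla^2|\operatorname{Im}\xi|$ is $d\xi/\pi$ on the real axis. The corresponding measure in $z$ is therefore the sum of the images of $d\xi/\pi$ on $(0,\infty)$ under $\xi\mapsto\pm\sqrt{\xi^2-s^2}$. Setting $s=|q(x)|$ and integrating in $x$ proves (3).

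The limit measure has support exactly $X$. So every disc centred on $X$ meets $\Sigma_\epsilon$ for small $\epsilon$. The last assertion follows because $i[-M,M]$ is compact and $\mathbb R\subset\Sigma_\epsilon$. ∎

## 4. Proof of Theorem B(i)

By Theorem A and (8), it suffices to prove $d(\epsilon)\to0$. Suppose instead that $\epsilon_n\to0$ and $z_n\in\Sigma_{\epsilon_n}$, with $a_n,b_n\ge\delta>0$. Normalize the Floquet solutions so that $\max|v^{(n)}|=|v^{(n)}(x_n)|=1$. Put

$$u^{(n)}(y)=v^{(n)}(x_n+\epsilon_ny),\qquad q_n(y)=q(x_n+\epsilon_ny).$$

These satisfy (1) with $\epsilon=1$.

Fix $R$. A sufficiently short interval contains at most one point of a given periodic partition. So the definition of $\mathcal P$ implies that the $L^1(-R,R)$-distance from $q_n$ to the set of step functions with at most one jump, bounded by $M+1$, tends to zero. This set is compact in $L^1(-R,R)$. After a diagonal extraction, $q_n\to s$ in $L^1_{\rm loc}(\mathbb R)$, where $s$ is constant on each side of some point $y_0$. We may also assume $b_n\to b\ge\delta$ and $a_n\to a\in[\delta,\infty]$.

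Suppose $a<\infty$. By (W), the limit $u$ is a nonzero bounded solution for the potential $s$ at $z=a+ib$. Apply (9) with $r=0$ on each side of $y_0$. Boundedness on the right forces $w_1=0$ there, so $|u_1(y_0)|<|u_2(y_0)|$. Boundedness on the left forces $w_2=0$ there, which gives the opposite strict inequality. This is a contradiction.

Suppose $a=\infty$. Then $(e^{ia_ny}u^{(n)}_1,e^{-ia_ny}u^{(n)}_2)$ solves the system with spectral parameter $ib_n$ and potential $q_ne^{2ia_ny}$. This potential tends weak-$*$ to zero by the Riemann–Lebesgue lemma. By (W), we obtain a nonzero bounded function of the form $(c_1e^{by},c_2e^{-by})$, which is impossible. ∎

## 5. The upper bounds in Theorems C and D

### Continuous potentials

Let $p(x)$ be the mean of $q$ on $[x-t,x+t]$. Then

$$\|q-p\|_\infty\le\omega(t),\qquad \|p'\|_\infty\le\frac{\omega(2t)}{2t}\le\frac{\omega(t)}t.$$

The last term of (7) vanishes when $q$ is real. Integrating (7) over a period gives

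$$2|ab|\le\big(2(|a|+M_0)+\epsilon/t\big)\,\omega(t).$$

The choice $t=\epsilon/(2(|a|+M_0))$ proves (4).

For real $q\in C^\alpha$, (4) gives $|a|^\alpha|b|\le C\epsilon^\alpha$. Hence $d(\epsilon)=O(\epsilon^{\alpha/(1+\alpha)})$.

For complex $q$, (4) gives $|ab|\le4M\omega(\epsilon/2M)$ if $|a|\le M$, and $|b|\le4\omega(\epsilon/2M)$ otherwise. Since $|b|\le M$, we obtain $d(\epsilon)^2\le4M\omega(\epsilon/2M)$. ∎

### Piecewise Lipschitz potentials

Let $z\in\Sigma_\epsilon$ with $a,b>0$. If $a\le\epsilon$, then $ab\le M\epsilon$, so assume $a>\epsilon$.

Write the nonzero jumps of $q$ as

$$q(x_j+)-q(x_j-)=m_je_j,\qquad m_j>0,\quad |e_j|=1.$$

Let $V=\sum m_j$, summed over one period, and let $\Lambda$ be the essential supremum of $|q'|$ between jumps. Choose $\ell>0$ so that the intervals $(x_j-\ell,x_j+\ell)$ are disjoint. Put $\tau=2\log(1/\epsilon)$ and define a periodic Lipschitz weight by

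$$\phi(x)=e_j\tanh\big(\tau(1-|x-x_j|/\ell)\big)\qquad(|x-x_j|<\ell),$$

with $\phi=0$ elsewhere. Then

$$|\phi|<1,\qquad |\phi'|\le\frac{2\tau}\ell(1-|\phi|),\qquad 1-|\phi(x_j)|\le2\epsilon^4.$$

Put $N=S+\langle\phi,Z\rangle$. We have $N\ge(1-|\phi|)S>0$ and $S-|Z|\le N\le2S$. Together with $T^2+|Z|^2=S^2$, these give

$$|\phi'|S\le\frac{2\tau}\ell N,\qquad T^2\le2SN,\qquad |Z+\phi S|^2\le2SN.$$

Write $\mathcal S=\int_0^LS$ and $\mathcal N=\int_0^LN$.

**Step 1: $\mathcal N$ controls $\mathcal S$.** By (6),

$$\epsilon\langle\phi,W\rangle'=2a(N-S)-2\langle\phi,q\rangle T+\epsilon\langle\phi',W\rangle.$$

Integrate, and use the Cauchy–Schwarz inequality and $\mathcal N\le\sqrt{2\mathcal S\mathcal N}$. This gives

$$a\mathcal S\le(a+M+\epsilon\tau/\ell)\sqrt{2\mathcal S\mathcal N}.$$

Since $\epsilon\tau\le1$, we conclude that

$$\mathcal S\le C(1+1/a)^2\mathcal N. \tag{12}$$

**Step 2: the weighted identity.** Let $K=qS+bW$, so that $|K|\le2MS$. Between jumps, (6) gives $\epsilon K'=\epsilon q'S+2abZ$. Define

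$$F=aT+\langle q,Z\rangle+\langle\phi,K\rangle.$$

Using (7) with $p=q$, we find that between jumps

$$\epsilon F'=2abN+\epsilon\langle q',Z+\phi S\rangle+\epsilon\langle\phi',K\rangle. \tag{13}$$

The jump of $F$ at $x_j$ is

$$m_j\big(\langle e_j,Z\rangle+|\phi|S\big)(x_j)\ge-2\epsilon^4m_jS(x_j).$$

Since $F$ is periodic, integration of (13) yields

$$2ab\,\mathcal N\le\epsilon\int_0^L|\langle q',Z+\phi S\rangle|+\frac{4M\epsilon\tau}\ell\mathcal N+2\epsilon^5V\max S. \tag{14}$$

The first identity in (6) gives

$$\max S\le(1/L+2b/\epsilon)\,\mathcal S. \tag{15}$$

By (12) and $a>\epsilon$, the last term of (14) is therefore at most $C\epsilon^2\mathcal N$.

**Step 3: the remaining integral.** In general, (12) gives

$$\int_0^L|\langle q',Z+\phi S\rangle|\le\Lambda\sqrt{2\mathcal S\mathcal N}\le C(1+1/a)\mathcal N.$$

Thus $ab\le C\epsilon\log(1/\epsilon)+C\epsilon/a$, which proves (5). The stated rates follow from

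$$\min(a,b)^2\le ab,\qquad \min(a,b)^3\le a^2b,\qquad (ab)^2\le Ma^2b.$$

If $q$ is piecewise constant, the integral vanishes. If $q$ is real, then $\phi$ is real and

$$N\pm(\operatorname{Re}Z+\phi S)=(1\pm\phi)(S\pm\operatorname{Re}Z)\ge0.$$

The integral is then at most $\Lambda\mathcal N$. In both cases (14) gives $ab\le C\epsilon\log(1/\epsilon)$. ∎

## 6. The sign potential

Here $L=2$. Put $\xi^2=1+z^2$. Multiplying the two constant-coefficient transfer matrices gives, as in the appendix of [1],

$$\Delta_\epsilon=1-2E^2,\qquad E=\frac z\xi\sin\frac\xi\epsilon.$$

Thus $z\in\Sigma_\epsilon$ exactly when $E\in[-1,1]$. Write $\Theta=\log(1/\epsilon)$.

**Upper bound.** Integrate (13) with $\phi=0$. The jumps of $F$ then have total size at most $4\max S$, so (15) gives $2|ab|\le2\epsilon+8|b|$. Hence $|ab|\le2\epsilon$ when $|a|\ge8$.

For the other spectral points with $ab\ne0$, use $\sinh(|\operatorname{Im}\xi|/\epsilon)\le|\sin(\xi/\epsilon)|\le|\xi/z|$. This gives

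$$|ab|=|\operatorname{Re}\xi\operatorname{Im}\xi|\le\epsilon|\xi|\operatorname{arsinh}|\xi/z|.$$

Fix $\delta\in(0,1)$. If $|z|\ge\delta$, the right side is $O_\delta(\epsilon)$. If $|z|<\delta$ and $|ab|\ge\epsilon$, then $|z|^2\ge2\epsilon$, and the right side is at most $(1+\delta)\epsilon(\Theta/2+O(1))$. Therefore

$$d(\epsilon)^2\le h(\epsilon)\le(\tfrac12+o(1))\,\epsilon\Theta.$$

**Lower bound.** Take

$$\xi=\epsilon(2\pi n+\pi/2+it+\zeta),\qquad n=\Big\lfloor\frac1{2\pi\epsilon}\Big\rfloor,\qquad e^t=(\epsilon\Theta)^{-1/2}.$$

Locally uniformly in $\zeta\in\mathbb C$,

$$z=\sqrt{\xi^2-1}=e^{i\pi/4}\sqrt{\epsilon\Theta}\,(1+o(1)),\qquad E\to\tfrac12e^{i\pi/4-i\zeta}.$$

The limit is nonconstant and takes the value $1$. By Hurwitz's theorem, for all small $\epsilon$ the equation $E=1$ has a solution with $\zeta$ in a fixed disc. At that solution, $a\sim b\sim\sqrt{\epsilon\Theta/2}$. This completes the proof of Theorem D(ii). ∎

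## 7. Counterexamples and optimality

We construct potentials on $[0,1]$ with Dirichlet eigenvalues in prescribed places. By (8), these eigenvalues belong to the spectrum of the reflected $2$-periodic potential.

### 7.1 A gluing procedure

Fix $A\in\mathbb C$ with $\operatorname{Im}A\le0$. A *background* is a smooth function $p$ on $[0,1]$ that equals $A$ near both endpoints. A *family of bumps* is a uniformly bounded family $g_\epsilon\in C_c^\infty(0,\ell_\epsilon)$ with $\ell_\epsilon\to0$.

Let $\psi$ solve (1) for $q=p+g_\epsilon$ with $\psi(1)=(1,-1)$. Then $z$ is a Dirichlet eigenvalue exactly when $\psi_1(0)+\psi_2(0)=0$. The next lemma shows that the background has a negligible effect on this condition.

**Lemma 1.** *Fix a background $p$ and $\gamma\in(0,1)$. Let $z$ lie in a fixed bounded set, with $a,b>0$ and $ab\ge\epsilon^\gamma$. For small $\epsilon$, the vector $w=P\psi$ satisfies $w_2(\ell_\epsilon)\ne0$ and*

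$$w_1(\ell_\epsilon)/w_2(\ell_\epsilon)=O(\epsilon^m)\quad\text{for every }m,$$

*uniformly in $z$.*

*Proof.* Suppose $p=A$ on $[0,\ell]$, and take $\ell_\epsilon<\ell/2$. Consider the Hermitian form $H=aT+\langle p,Z\rangle$. Along $\psi$ on $[\ell,1]$, (7) gives

$$\epsilon H'\ge(2ab-\epsilon\|p'\|_\infty)S\ge0$$

for small $\epsilon$. At $x=1$ we have $H=2\operatorname{Im}A\le0$. Hence $H[\psi(\ell)]\le0$.

Let $u=(1,-\mu\bar A)$. Then $e^{kx/\epsilon}u$ solves (1) for the constant potential $A$, so (7) gives $(\operatorname{Re}k)H[u]=ab|u|^2$ at $x=\ell$. As $k$ is bounded, $H[u]\ge c\,ab$. Also $\operatorname{Re}k=ab/|\operatorname{Im}k|\ge c\,ab$.

At $x=\ell$, write $\psi=\psi_1u+(0,w_2)$. Then

$$0\ge H[\psi]\ge c\,ab|\psi_1|^2-C|\psi_1||w_2|-C|w_2|^2.$$

It follows that $|\psi|\le C|w_2|/(ab)$. Thus $w_2(\ell)\ne0$ and $|w_1(\ell)/w_2(\ell)|\le C\epsilon^{-\gamma}$.

On $[\ell_\epsilon,\ell]$, the ratio $w_1/w_2$ is a multiple of $e^{2kx/\epsilon}$. Its modulus at $\ell_\epsilon$ is therefore at most $C\epsilon^{-\gamma}\exp(-c\epsilon^{\gamma-1})$. ∎

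**Iteration.** Suppose a family of bumps has the following property: for every background $p$ and all sufficiently small $\epsilon$, the potential $p+g_\epsilon$ has a Dirichlet eigenvalue in a prescribed open set $O_\epsilon$.

Starting from $p_0=A$, define $p_n=p_{n-1}+g_{\epsilon_n}$. Choose $\epsilon_n<1/n$ so small that this property applies and the new bump lies to the left of all earlier ones.

For fixed $\epsilon$, the function $D_\epsilon\not\equiv0$ depends continuously on the potential in $L^1$, locally uniformly in $z$. By Rouché's theorem, there is $\eta_n>0$ such that every potential within $L^1$-distance $\eta_n$ of $p_n$ still has an eigenvalue in $O_{\epsilon_n}$ at $\epsilon=\epsilon_n$. At step $n\ge2$, require also that

$$\|g_{\epsilon_n}\|_{L^1}\le2^{-n}\min_{j<n}\eta_j.$$

Then the fixed potential

$$q=A+\sum_ng_{\epsilon_n}$$

has a Dirichlet eigenvalue in $O_{\epsilon_n}$ at $\epsilon=\epsilon_n$ for every $n$. It is smooth on $(0,1]$. Since the supports are disjoint, each Hölder or Lipschitz seminorm of $q$ is at most twice the supremum of the corresponding seminorms of the bumps. Different families and target sets may be used at different steps.

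### 7.2 Bumps on the background value $A=0$

For $f\in C_c^\infty(0,R)$, let $u$ solve (1) with $\epsilon=1$, $q=f$, $z=\zeta$ and $u(R)=(0,1)$. Put

$$J_f(\zeta)=u_1(0)+u_2(0).$$

This function is entire. It is nonzero for $\operatorname{Im}\zeta>\|f\|_\infty$, because then $T'>0$ by (6), and so $T(0)<T(R)<0$.

For every $\eta\in(0,1)$ there are $R$ and $\chi\in C_c^\infty(0,R)$ such that

$$0\le\chi\le1,\qquad J_\chi(i\eta)=0. \tag{16}$$

To see this, note that for real $\chi$ the solution at $\zeta=i\eta$ is real. Writing $u=|u|(-\sin\vartheta,\cos\vartheta)$, we obtain

$$\vartheta'=\eta\sin2\vartheta-\chi,\qquad\vartheta(R)=0.$$

Choose $R$ and $\chi_0\in C_c^\infty(0,R)$ with $0\le\chi_0\le1$ and $\int\chi_0>\eta R+\pi/4$. For $\chi=c\chi_0$, the angle $\vartheta(0)$ equals $0$ at $c=0$ and exceeds $\pi/4$ at $c=1$. An intermediate $c$ gives $\vartheta(0)=\pi/4$, which is (16).

**Lemma 2.** *Let $A=0$, $\xi\ge0$, and $s=s_\epsilon\in(0,1]$ with $\epsilon/s\to0$. Let $g_\epsilon\in C_c^\infty(0,R\epsilon/s)$. Suppose that the functions*

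$$s^{-1}e^{2i\xi y/s}g_\epsilon(\epsilon y/s) \tag{17}$$

*are uniformly bounded and converge weak-$*$ to $f\in C_c^\infty(0,R)$, and that $J_f(\zeta_0)=0$. Suppose also that $z=\xi+s\zeta$ satisfies the hypotheses of Lemma 1 for $\zeta$ near $\zeta_0$ and small $\epsilon$. Then, for every background $p$, the potential $p+g_\epsilon$ has a Dirichlet eigenvalue $\xi+s(\zeta_0+o(1))$.*

*Proof.* On $[0,R]$, the function

$$u(y)=\big(e^{i\xi y/s}\psi_1(\epsilon y/s),\ e^{-i\xi y/s}\psi_2(\epsilon y/s)\big)$$

solves (1) with $\epsilon=1$, spectral parameter $\zeta$ and potential (17). Divide it by $u_2(R)$. Lemma 1 then gives $u(R)\to(0,1)$. By (W), the holomorphic functions $u_1(0)+u_2(0)$ converge to $J_f$ uniformly near $\zeta_0$. Apply Hurwitz's theorem. ∎

**Filling the strip.** Given $\xi>0$ and $0<\eta<1$, take $\chi$ from (16), and set

$$s=1,\qquad g_\epsilon(x)=\chi(x/\epsilon)e^{-2i\xi x/\epsilon}.$$

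Lemma 2 gives an eigenvalue tending to $\xi+i\eta$. Applying it to $\bar p$ and conjugating shows that $p+\bar g_\epsilon$ has an eigenvalue tending to $-\xi+i\eta$.

Iterate through a dense sequence of these points, with tolerance $1/n$ at step $n$. The resulting $q^\sharp$ is bounded by $1$ and smooth outside $2\mathbb Z$. By the symmetry $z\mapsto\bar z$, its spectra accumulate at every point of $|b|\le1$. This forces $M=1$ and proves the first part of Theorem B(ii).

**Real potentials.** Fix $\eta$ and $\chi$ as in (16), and let $f(y)=2\chi(y)\cos(2\beta y)$. Multiplying the components of the solution by $e^{\pm i\beta y}$ and using (W) gives

$$e^{i\beta R}J_f(\beta+\zeta)=J_{\chi(1+e^{4i\beta y})}(\zeta)\to J_\chi(\zeta)\qquad(\beta\to\infty).$$

Hence, for a fixed large $\beta$, the function $J_f$ has a zero $\zeta_0$ in the open first quadrant. For $0\le\alpha<1$, take

$$\xi=0,\qquad s=\epsilon^{\alpha/(1+\alpha)},\qquad g_\epsilon(x)=sf(sx/\epsilon).$$

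These bumps are real and bounded in $C^\alpha$, since $s(s/\epsilon)^\alpha=1$. Near $s\zeta_0$ we have $ab\asymp\epsilon^{2\alpha/(1+\alpha)}$, and this exponent is less than $1$.

Lemma 2 and the iteration give a real periodic potential with $d(\epsilon_n)\ge c\,\epsilon_n^{\alpha/(1+\alpha)}$. For $\alpha=0$ it is bounded, which finishes Theorem B(ii). For $\alpha>0$ it lies in $C^\alpha$, so the real rate in Theorem C is optimal.

**Complex Hölder potentials.** For $0<\alpha<1$, take

$$\xi=1,\qquad s=\epsilon^\alpha,\qquad g_\epsilon(x)=2s\chi(sx/\epsilon)\cos(2x/\epsilon).$$

These bumps are bounded in $C^\alpha$, because $g_\epsilon=O(\epsilon^\alpha)$ and $g_\epsilon'=O(\epsilon^{\alpha-1})$. The functions (17) equal $\chi(y)(1+e^{4iy/s})$ and converge weak-$*$ to $\chi$. Near $1+is\eta$ we have $ab\asymp\epsilon^\alpha$.

Lemma 2 and the iteration give a real periodic $r\in C^\alpha$ with spectral points

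$$\tilde z_n=1+\epsilon_n^\alpha(i\eta+o(1))\in\Sigma_{\epsilon_n}(r)=\Sigma_{\epsilon_n}(ir).$$

The last equality follows from the substitution $v\mapsto(iv_1,v_2)$.

Let $z_n$ be the square root of $\tilde z_n^2-1$ in the first quadrant. For $A=1$ and $z=z_n$ we have $k=-i\tilde z_n$. Thus (9) is exactly the system (1) with potential $ir$ and spectral parameter $\tilde z_n$. It has a nonzero bounded solution, so

$$z_n=e^{i\pi/4}\sqrt{2\eta}\,\epsilon_n^{\alpha/2}(1+o(1))\in\Sigma_{\epsilon_n}(1+ir).$$

This completes the proof of Theorem C. ∎

### 7.3 Optimality in Theorem D(i)

Let $A=e^{-i\theta}$. We treat two cases together:

$$(\theta,\delta)=(\pi/4,\ \epsilon^{1/2})\qquad\text{and}\qquad(\theta,\delta)=(\pi/2,\ \epsilon^{1/3}).$$

For $\zeta$ in a small disc around $\zeta_0=-1+i$, put $z=i\cos(\theta+\delta\zeta)$. Then $a,b>0$, and

$$a\asymp\epsilon^{1/2},\ \ b\asymp1\quad(\theta=\pi/4),\qquad\qquad a\asymp b\asymp\epsilon^{1/3}\quad(\theta=\pi/2). \tag{18}$$

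Lemma 1 applies with $\gamma=3/4$. We have $k=-i\sin(\theta+\delta\zeta)$ and $\mu=e^{i(\theta+\delta\zeta)}$. Taylor's formula gives

$$\kappa_\epsilon:=\frac\delta\epsilon(k+i\sin\theta)\longrightarrow\kappa(\zeta)=\begin{cases}-i\zeta/\sqrt2,&\theta=\pi/4,\\ i\zeta^2/2,&\theta=\pi/2.\end{cases}$$

Write $e(x)=e^{ix\sin\theta/\epsilon}$. For a complex function $\chi\in C_c^\infty(0,1)$ to be chosen, set

$$r(x)=2\epsilon\operatorname{Re}\big(\chi(x/\delta)\,e(x)^{-2}\big),\qquad g_\epsilon=iAr,\qquad\ell_\epsilon=\delta.$$

These bumps are uniformly Lipschitz.

On $[0,\delta]$, the vector $w=P\psi$ satisfies (9). Put $x=\delta y$, $u_1=\delta^{-1}e(x)w_1$ and $u_2=e(x)^{-1}w_2$. Then

$$\partial_yu_1=\kappa_\epsilon u_1+iA\frac r\epsilon\,e(x)^2u_2,\qquad \partial_yu_2=-\kappa_\epsilon u_2+i\bar A\delta^2\frac r\epsilon\,e(x)^{-2}u_1.$$

Here $(r/\epsilon)e(x)^2=\chi(y)+\overline{\chi(y)}\,e(\delta y)^4$ converges weak-$*$ to $\chi$, since $\delta/\epsilon\to\infty$. After division by $u_2(1)$, Lemma 1 gives $u(1)\to(0,1)$. By (W), $u$ converges to the solution of

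$$u_1'=\kappa u_1+iA\chi u_2,\qquad u_2'=-\kappa u_2,\qquad u(1)=(0,1).$$

Hence, uniformly near $\zeta_0$,

$$\frac{u_1(0)}{u_2(0)}\longrightarrow-iA\int_0^1e^{-2\kappa(\zeta)y}\chi(y)\,dy.$$

The Dirichlet condition at $0$ says that $w(0)$ is proportional to $(1-\mu A,\ \mu\bar A-1)$. Equivalently,

$$\frac{u_1(0)}{u_2(0)}=\frac{1-e^{i\delta\zeta}}{\delta\,(e^{i(2\theta+\delta\zeta)}-1)}.$$

The right side tends to $-i\zeta/(e^{2i\theta}-1)$. The limiting eigenvalue equation is therefore

$$\zeta=2i\sin\theta\int_0^1e^{-2\kappa(\zeta)y}\chi(y)\,dy. \tag{19}$$

At $\zeta=\zeta_0$, the right side is a nonzero complex-linear functional of $\chi$. So we can choose $\chi$ to make $\zeta_0$ a root. Both sides of (19) are entire in $\zeta$. They are not identical, because the right side is bounded for real $\zeta$.

By Hurwitz's theorem, for every background $p$ and all small $\epsilon$, the potential $p+g_\epsilon$ has a Dirichlet eigenvalue with $\zeta=\zeta_0+o(1)$. The iteration produces a Lipschitz $q$ with $q(0)=q(1)=A$, so its $1$-periodic extension is Lipschitz. By (18), the two cases give, respectively,

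$$h^D(\epsilon_n)\ge c\,\epsilon_n^{1/2}\qquad\text{and}\qquad d^D(\epsilon_n)\ge c\,\epsilon_n^{1/3}.$$

By (8), the piecewise Lipschitz potentials $q^\sharp$ satisfy the same lower bounds for $h$ and $d$. This completes the proof of Theorem D. ∎
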